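\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{Reeb flows along straight lines in flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker determined which geodesic vector fields on closed flat 3-manifolds are Reeb vector fields up to rescaling. We treat higher dimensions and open 3-manifolds. On a closed flat manifold of dimension at least five, no geodesic vector field is a Reeb vector field, and no real analytic one becomes Reeb after rescaling. Hence Becker's criterion holds for real analytic fields in every odd dimension. It fails for smooth fields: using an explicit open book of the 3-torus, we construct a contact form on the 5-torus all of whose Reeb orbits are straight lines. Finally, we give a necessary and sufficient criterion on all open complete flat 3-manifolds.
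\end{abstract}
\maketitle

\section{Introduction}
A vector field $X$ on a Riemannian manifold $M$ is \emph{geodesic} if $|X|=1$ and $\nabla_XX=0$. Suppose that $\dim M=2m+1\geq 3$. We say that $X$ \emph{induces a contact structure} if $X^\perp$ is one, that $X$ is \emph{Reeb} if it equals the Reeb vector field $R_\alpha$ of some contact form $\alpha$, and that $X$ is \emph{conformally Reeb} if it is a positive multiple of some $R_\alpha$. The last condition asks for a 1-form $\alpha$ with
\begin{equation}\label{eq:reeb}
\alpha(X)>0,\qquad i_X\drm\alpha=0,\qquad (\drm\alpha)^m\neq0
\end{equation}
at every point. The 1-form $X^\flat$ dual to a geodesic field satisfies $X^\flat(X)=1$ and $i_X\drm X^\flat=0$, so each of the three properties implies the next. Manifolds are connected, and everything is $C^\infty$ unless stated otherwise.

For flat 3-manifolds, Becker \cite{becker} proved the following two theorems; see also \cite{becker:thesis,becker:tight} for related work in dimension three.
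\begin{itemize}
\item[(A)] On a complete flat 3-manifold other than $\E^3$, every geodesic vector field is tangent to a totally geodesic foliation of dimension two.
\item[(B)] On a closed orientable flat 3-manifold, a geodesic vector field is conformally Reeb if and only if it is transverse to a contact structure induced by a geodesic vector field.
\end{itemize}
He also showed that both implications in (B) fail on open manifolds. Since all odd-dimensional tori carry contact structures \cite{lutz,bourgeois}, one is led to ask:
\begin{center}
Do (A) and (B) hold on closed flat manifolds of higher dimension,\\ and what replaces (B) on open flat 3-manifolds?
\end{center}
We begin with the counterpart of (A).

\begin{thm}\label{thm:structure}
Let $X$ be a geodesic vector field on a closed flat manifold. Then the endomorphism $\nabla X$ has square zero. If $X$ is real analytic and not parallel, then it is tangent to a parallel foliation of positive codimension with compact leaves, and it is parallel along each leaf.
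\end{thm}

Analyticity is needed for the second statement in every dimension $\geq4$, see the end of Section \ref{section:structure}. The local structure behind Theorem \ref{thm:structure} gives the following obstruction, proved in Section \ref{section:rigid}.

\begin{thm}\label{thm:rigid}
Let $X$ be a geodesic vector field on a closed flat manifold $M$ of dimension $2m+1\geq3$.
\begin{enumerate}[(a)]
\item $X$ is Reeb if and only if it induces a contact structure, and in that case $\dim M=3$.
\item If $X$ is real analytic and conformally Reeb, then $\dim M=3$.
\end{enumerate}
\end{thm}

\begin{rmk}
(i) The contact form in (b) is only assumed to be smooth.

(ii) Blair \cite{blair} proved that in dimension $\geq5$ a contact form has no flat associated metric. For an associated metric the Reeb field is geodesic and orthogonal to the contact structure, and there is a further compatibility condition on the contact hyperplanes. On closed manifolds, (a) shows that the first of these conditions already suffices. Unlike Blair's theorem, (a) is not local: a parallel unit field on $\E^{2m+1}$ is Reeb.
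\end{rmk}

One might expect a common generalization of (a) and (b) to smooth conformally Reeb fields. There is none.

\begin{thm}\label{thm:five}
Every flat 5-torus carries a smooth geodesic vector field that is conformally Reeb.
\end{thm}

In dimension $\geq5$ there are no induced contact structures, by Theorem \ref{thm:rigid}(a). Together with (B), the last two theorems therefore give the following.

\begin{cor}
The criterion in \textup{(B)} holds for real analytic geodesic vector fields on closed orientable flat manifolds of every odd dimension $\geq3$. It is false for smooth geodesic vector fields in dimension five. \qed
\end{cor}

The contact form in Theorem \ref{thm:five} is of the type introduced by Lutz \cite{lutz} and Bourgeois \cite{bourgeois}, which is built from an open book of $T^3$. The Reeb dynamics of such forms was analysed by Gironella \cite[Section 6]{gironella}. The new ingredient, given in Section \ref{section:five}, is an open book whose binding consists of closed geodesics and whose pages do not twist around them. This is what makes the Reeb orbits straight. We have not been able to decide whether smooth examples exist in dimensions $\geq7$.

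Now let $M=\E^3/\Gamma$ be open and orientable; a non-orientable 3-manifold has no contact form. On $\E^3$ itself every geodesic field is Reeb \cite[Section 5]{becker}, so let $\Gamma\neq1$. By (A), a geodesic field lifts to one that is tangent to a foliation of $\E^3$ by planes. Disjoint planes are parallel, and so are disjoint lines in a plane. In suitable Euclidean coordinates the lift is therefore
\begin{equation}\label{eq:normal}
X=\cos\theta(z)\,\partial_x+\sin\theta(z)\,\partial_y,\qquad\theta\colon\R\to\R.
\end{equation}
Let $\Lambda$ be the group of translations in $\Gamma$ that preserve $z$. If $\Lambda\cong\Z$, we take the $x$-axis along $\Lambda$. An interval $[a,b]$ is called an \emph{ascent} if $\theta(a)=k\pi$ and $\theta(b)=(k+1)\pi$ for some $k\in\Z$, and a \emph{descent} if $\theta(a)=(k+1)\pi$ and $\theta(b)=k\pi$.

\begin{thm}\label{thm:open}
Let $X$ be a non-parallel geodesic vector field on an open orientable complete flat 3-manifold $\E^3/\Gamma$, $\Gamma\neq1$.
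\begin{enumerate}[(a)]
\item If $\Lambda=0$, then $X$ is conformally Reeb.
\item If $\Lambda\cong\Z$, then $X$ is conformally Reeb if and only if the following two conditions hold.
\begin{itemize}
\item $\theta$ does not have both an ascent and a descent.
\item If $\Gamma$ contains a translation outside $\Lambda$, then $\sin\theta$ takes both signs.
\end{itemize}
\item If $\Lambda\cong\Z^2$, then $X$ is conformally Reeb if and only if, after possibly replacing $\theta$ by $-\theta$,
\begin{equation}\label{eq:supinf}
\sup_{s\leq z}\theta(s)-\inf_{s\geq z}\theta(s)<\pi\qquad\text{for all }z\in\R.
\end{equation}
\end{enumerate}
\end{thm}

This is proved in Section \ref{section:open}, where parallel fields are also dealt with. Together with (B), it answers the question posed in \cite{becker} for all complete flat 3-manifolds.

\section{Proof of Theorem \ref{thm:structure}}\label{section:structure}
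By Bieberbach's theorem \cite{wolf}, a closed flat manifold has a regular finite cover by a flat torus $T^n$. In this section and the next we lift $X$ to $T^n$, regard it as a map $T^n\to S^{n-1}\subset\R^n$, and write $A=DX$. Vectors in $\R^n$ are identified with constant vector fields. The map $X$ is constant along its own orbits, so its flow satisfies
\[
\Phi_t(x)=x+tX(x),\qquad D\Phi_t(x)=I+tA(x).
\]
Note that $AX=0$ and $\im A\perp X$.

A subspace $V\subset\R^n$ is \emph{rational} if it is spanned by lattice vectors. There are countably many such subspaces, and each projects to a subtorus $T_V\subset T^n$. If $v\in V$ lies in no proper rational subspace of $V$, then $\R v$ is dense in $T_V$ by Kronecker's theorem.

Let $U\subset T^n$ be open and non-empty, and let $V$ be rational. We call $(U,V)$ \emph{adapted} if $X(U)\subset V$ and, for a dense set of $x\in U$, the vector $X(x)$ lies in no proper rational subspace of $V$.

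\begin{lemma}\label{lem:adapted}
\begin{enumerate}[(i)]
\item Every non-empty open set $O\subset T^n$ contains a set $U$ belonging to an adapted pair $(U,V)$. If $X$ is real analytic, then $(T^n,V)$ is adapted, where $V$ is the smallest rational subspace containing $X(T^n)$.
\item Let $(U,V)$ be adapted. Every continuous first integral $f$ of $X$ satisfies $f(x+v)=f(x)$ for $x\in U$ and $v\in V$. Moreover, on $U$,
\begin{equation}\label{eq:sandwich}
\im A\oplus\R X\subset V\subset\ker A.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among the rational subspaces $V$ for which $O\cap X^{-1}(V)$ has non-empty interior, choose one of least dimension, and let $U$ be that interior. For each proper rational subspace $V'\subset V$, the set $U\cap X^{-1}(V')$ is closed and nowhere dense in $U$. By Baire's theorem, $(U,V)$ is adapted. In the analytic case the sets $X^{-1}(V')$ are nowhere dense in $T^n$ by the identity theorem, and the same argument applies.

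(ii) For a dense set of $x\in U$, the orbit of $x$ is dense in $x+T_V$, so $f$ is constant on $x+T_V$. By continuity this holds for all $x\in U$. Taking $f=X$ gives $V\subset\ker A$. The other inclusion follows from $X(U)\subset V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By \eqref{eq:sandwich}, $A^2=0$ on a dense set, hence everywhere. If $X$ is analytic, take the adapted pair $(T^n,V)$ from Lemma \ref{lem:adapted}. Then $X$ is tangent to the cosets of $T_V$ and constant on each of them. In particular $V\neq\R^n$ unless $X$ is constant. Since $V$ is determined by $X$, the foliation by cosets is preserved by the deck group and descends to the given manifold.
\end{proof}

The identity $A^2=0$ severely restricts the invariant forms of the flow.

\begin{lemma}\label{lem:forms}
Let $\beta$ be a $k$-form on $T^n$ that is invariant under the flow of $X$. Then $\beta(u_1,\dots,u_k)$ is a first integral for all $u_1,\dots,u_k\in\R^n$. Consequently, if $(U,V)$ is adapted, then $L_v\beta=0$ on $U$ for all $v\in V$. If $k=1$, then also $\beta\circ A=0$.
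\end{lemma}

\begin{proof}
Fix $x$ and let $A=A(x)$. Since $(I+tA)^{-1}=I-tA$, invariance means that
\[
\beta_{\Phi_t(x)}(u_1,\dots,u_k)=\beta_x(u_1-tAu_1,\dots,u_k-tAu_k).
\]
The left side is bounded in $t$ and the right side is a polynomial, so both are constant. This gives the first and the last claim. The second follows from Lemma \ref{lem:adapted}(ii).
\end{proof}

\begin{rmk}
Let $n\geq4$. In the standard torus $T^{n-1}$ with coordinates $x_2,\dots,x_n$, choose disjoint closed geodesics in the directions $e_2,\dots,e_n$. Let $b_2,\dots,b_n$ be non-zero bump functions supported in disjoint tubes around them, with $b_j$ independent of $x_j$. The field $Y=e_1+\sum b_je_j$ on $T^n$ satisfies $\nabla_YY=0$, so $Y/|Y|$ is geodesic. Its values span $\R^n$, so it is tangent to no parallel foliation of positive codimension. This is a version of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{ds}.
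\end{rmk}

\section{Proof of Theorem \ref{thm:rigid}}\label{section:rigid}
The hypotheses lift to finite covers and the conclusions descend, so we may assume that $M=T^n$, $n=2m+1$. Both parts will end with a local diffeomorphism $T^m\to S^m$. Such a map is a covering, so it exists only for $m=1$.

\begin{proof}[Proof of \textup{(a)}]
We saw in the introduction that a geodesic field inducing a contact structure is Reeb. Conversely, let $X=R_\alpha$ and $\omega=\drm\alpha$. Since $A^2=0$, we have $\rank A\leq m$ everywhere. Thus
\[
W=\{x\in T^n:\rank A(x)=m\}
\]
is open. We show that it is non-empty and closed.

For the first claim we use the invariance of the volume of a geodesible field \cite{geiges}. Put $\beta=\alpha-X^\flat$ and $\alpha_s=X^\flat+s\beta$. By Stokes' theorem,
\[
\frac{\drm}{\drm s}\int_{T^n}\alpha_s\wedge(\drm\alpha_s)^m=(m+1)\int_{T^n}\beta\wedge(\drm\alpha_s)^m.
\]
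The last integrand is a form of top degree annihilated by $i_X$, so it vanishes. Hence
\[
\int_{T^n}X^\flat\wedge(\drm X^\flat)^m=\int_{T^n}\alpha\wedge\omega^m\neq0.
\]
The form $\drm X^\flat(u,v)=\ip{Au}{v}-\ip{u}{Av}$ has rank at most $2\rank A$, so $W\neq\emptyset$.

Next, let $(U,V)$ be adapted with $U\subset W$. The two outer spaces in \eqref{eq:sandwich} have dimension $m+1$, so on $U$ we have
\begin{equation}\label{eq:V}
V=\ker A=\im A\oplus\R X.
\end{equation}
The form $\alpha$ is invariant under the flow. Let $u\in V$. By Lemma \ref{lem:forms}, $L_u\alpha=0$ on $U$ and $\alpha\circ A=0$. Since $u-\ip{u}{X}X\in\im A$ on $U$, we get $\alpha(u)=\ip uX$ there. Cartan's formula now gives
\[
i_u\omega=-\drm\ip uX=-\ip{u}{A\,\cdot\,}\qquad\text{on }U.
\]
Such sets $U$ cover a dense subset of $W$. By continuity,
\begin{equation}\label{eq:key}
\omega(Aw,v)=-\ip{Aw}{Av}\qquad\text{on $W$, for all }v,w\in\R^n.
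\end{equation}
As $\ker\omega=\R X$ and $T^n$ is compact, there is a constant $c>0$ with $|i_u\omega|\geq c|u|$ for all tangent vectors $u\perp X$. By \eqref{eq:key}, $|A^{T}u|\geq c|u|$ for $u\in\im A$ at all points of $W$. So the $m$-th largest singular value of $A$ is at least $c$ on $W$, and hence on its closure. Therefore $W$ is closed, and $W=T^n$.

Now $\ker A$ is a smooth map from $T^n$ to a Grassmannian. By \eqref{eq:V} it is locally constant and rational on a dense open set. So it is a fixed rational subspace $V$ of dimension $m+1$. The map $X$ takes values in the unit sphere of $V$ and descends to a map $T^n/T_V\cong T^m\to S^m$ of rank $m$. Hence $m=1$, and $X$ has the form \eqref{eq:normal} with $\theta'\neq0$. Then $X^\flat\wedge\drm X^\flat=-\theta'\,\drm x\wedge\drm y\wedge\drm z\neq0$, so $X$ induces a contact structure.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
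Let $\alpha$ satisfy \eqref{eq:reeb}, let $(T^n,V)$ be adapted, and put $k=\dim V$. The form $\omega=\drm\alpha$ is invariant under the flow of $X$, so it is $T_V$-invariant by Lemma \ref{lem:forms}. So is $X$. Averaging $\alpha$ over $T_V$ therefore leaves $\omega$ unchanged and preserves $\alpha(X)>0$. Thus we may assume that $\alpha$ is $T_V$-invariant.

As is usual for invariant contact forms (compare \cite{lutz}), consider the moment map
\[
p\colon B=T^n/T_V\longrightarrow V,\qquad\ip pu=\alpha(u)\quad(u\in V).
\]
Pulled back to $T^n$, it satisfies $i_u\omega=-\drm\ip pu$. Since $\ker\omega=\R X\subset V$, the image of $\drm p$ is the hyperplane $X^\perp\cap V$ of $V$. This hyperplane does not contain $p$, because $\ip pX=\alpha(X)>0$. Hence $q=p/|p|\colon B\to S^{k-1}$ is a submersion and $\ker\drm q=\ker\drm p$. Let $N$ be a non-empty fibre of $q$. It is a closed manifold of dimension $2(m+1-k)$.

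A subtorus is a direct factor, so there is a section $s\colon B\to T^n$. For $b\in N$, the $\omega$-orthogonal space of $V$ at $s(b)$ is the preimage of $\ker\drm p$, that is,
\[
V^\omega=V\oplus\drm s(T_bN).
\]
On the other hand, $(V^\omega)^\omega=V+\ker\omega=V$. So $\omega$ is non-degenerate on $\drm s(T_bN)$, and $s^*\omega$ restricts to an exact symplectic form on $N$. By Stokes' theorem, $\dim N=0$. Thus $k=m+1$, and $q\colon T^m\to S^m$ is a local diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}\label{section:five}
In this section $T^3=\R^3/(2\pi\Z)^3$. We need an open book of the following kind.

\begin{prop}\label{prop:book}
There are disjoint closed geodesics $L_0,\dots,L_3\subset T^3$, with union $L$, and a submersion $\Theta\colon T^3\setminus L\to\R/2\pi\Z$ with the following property. Each $L_i$ has a tubular neighbourhood with coordinates $(t,\eta)\in\R/2\pi\Z\times\{|\eta|\leq\delta\}$, where $\eta=re^{i\vartheta}$, such that $L_i=\{\eta=0\}$, the field $\partial_t$ is constant, and $\Theta=\vartheta$.
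\end{prop}

Let $\kappa=e^{2\pi i/3}$ and define
\begin{gather*}
S_1=\sin x\cos y,\qquad S_2=\sin y\cos z,\qquad S_3=\sin z\cos x,\\
\phi=S_1+\kappa S_2+\kappa^2S_3\colon T^3\to\C.
\end{gather*}
The equation $S_1+S_2+S_3=0$ is the well-known trigonometric approximation of the gyroid. We will obtain $\Theta$ by modifying $\arg\phi$ near the zero set of $\phi$.

\begin{lemma}\label{lem:regular}
Zero is a regular value of $\phi$, and $\arg\phi$ is a submersion on $\{\phi\neq0\}$.
\end{lemma}

\begin{proof}
It suffices to show that zero is a regular value of $f=\Rea(\bar w\phi)$ for every $w\in\C^*$. Indeed, this says directly that $\drm\phi$ is onto at the zeros of $\phi$. At a point $a$ with $\phi(a)\neq0$, the choice $w=i\phi(a)$ gives $f(a)=0$ and $\drm f=|\phi|^2\,\drm\arg\phi$ at $a$.

We have $f=T_1+T_2+T_3$ with $T_j=c_jS_j$, where at most one of the real numbers $c_j$ is zero. Suppose that $f=0$ and $\drm f=0$ at some point. From
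\[
f_x=c_1\cos x\cos y-c_3\sin z\sin x=0
\]
we obtain $T_1\cos^2x=T_3\sin^2x$ after multiplying by $\sin x\cos x$. Hence
\[
T_1T_3=T_3^2\sin^2x+T_1^2\cos^2x\geq0.
\]
By cyclic symmetry $T_jT_l\geq0$ for all $j,l$. Since the sum of the $T_j$ is zero, they all vanish.

If all $c_j$ are non-zero, then $S_1=S_2=S_3=0$. It follows that either all three sines or all three cosines vanish, and in both cases $f_x\neq0$. Otherwise we may assume that $c_3=0$ and $c_1c_2\neq0$. Then $T_1=f_x=0$ gives $\cos y=0$, while $T_2=0$ and $f_z=-c_2\sin y\sin z=0$ give $\sin y=0$. Both cases are contradictory.
\end{proof}

Consider the isometries
\[
\sigma(x,y,z)=(-x,\,y+\pi,\,\pi-z),\qquad\tau(x,y,z)=(y,z,x).
\]
They satisfy $\phi\circ\sigma=\phi$ and $\phi\circ\tau=\kappa^2\phi$. Put
\[
L_0=\{(t,t,t)\},\qquad L_1=\sigma(L_0),\qquad L_2=\tau(L_1),\qquad L_3=\tau(L_2).
\]
These closed geodesics point along the four diagonals of the cube.

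\begin{lemma}\label{lem:zeros}
The zero set of $\phi$ is the disjoint union of $L_0,\dots,L_3$.
\end{lemma}

\begin{proof}
The zero set is $\{S_1=S_2=S_3\}$. It contains $L_0$, and hence every $L_i$. It is a one-dimensional submanifold by Lemma \ref{lem:regular}, so the $L_i$ are disjoint.

At a zero of $\phi$, the numbers $a=\sin^2x$, $b=\sin^2y$, $c=\sin^2z$ satisfy
\[
a(1-b)=b(1-c)=c(1-a).
\]
We claim that they are equal. By cyclic symmetry we may assume that $a$ is the largest, and that $a>0$. Equality of the outer terms reads $(a-c)(1-a)+a(a-b)=0$. Both summands are non-negative, so $a=b$, and then $b=c$.

Thus $y=\varepsilon_1x+k_1\pi$ and $z=\varepsilon_2x+k_2\pi$ with $\varepsilon_j\in\{\pm1\}$ and $k_j\in\{0,1\}$, and
\[
(S_1,S_2,S_3)=\sin x\cos x\cdot\big((-1)^{k_1},\ \varepsilon_1(-1)^{k_1+k_2},\ \varepsilon_2(-1)^{k_2}\big).
\]
If $\sin x\cos x\neq0$, equality of the entries determines $(k_1,k_2)$ from $(\varepsilon_1,\varepsilon_2)$. So, apart from finitely many points, the zero set lies on one geodesic for each of the four diagonal directions. These must be the $L_i$. The zero set has no isolated points, so the lemma follows.
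\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:book}]
Near $L_0$ use the linear coordinates $t=(x+y+z)/3$ and $\eta=x+\kappa y+\kappa^2z$. At the point $(t,t,t)$ we have
\[
\phi_x=\cos^2t-\kappa^2\sin^2t,\quad\phi_y=\kappa\cos^2t-\sin^2t,\quad\phi_z=\kappa^2\cos^2t-\kappa\sin^2t.
\]
In other words,
\[
\drm\phi=g(t)\,\drm\eta,\qquad g(t)=\cos^2t-\kappa^2\sin^2t.
\]
The essential point is that $\Rea g\geq1/2$, so $g$ does not wind around the origin.

As a function of $(t,r,\vartheta)$, the quotient $\phi/\eta$ extends smoothly to $r=0$, with value $g(t)$. So for small $\delta>0$, the function $\psi=\arg(\phi/\eta)\in(-\pi/2,\pi/2)$ is well defined on $\{r\leq2\delta\}$ and satisfies $|\partial_\vartheta\psi|<1$. Choose a function $\chi(r)\in[0,1]$ that vanishes for $r\leq\delta$ and equals $1$ near $r=2\delta$. On this tube put
\[
\Theta=\vartheta+\chi(r)\,\psi.
\]
Then $\partial_\vartheta\Theta>0$. Moreover, $\Theta=\vartheta$ for $r\leq\delta$, and $\Theta=\arg\phi$ near $r=2\delta$.

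The isometries $\sigma$ and $\tau$ change $\arg\phi$ only by constants. So the same modification can be made near the other $L_i$, using the transported coordinates with $\eta$ rotated by a constant angle. Outside the four tubes, let $\Theta=\arg\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
We may assume that $\delta<1$. Orient $T^3$, and choose the sign of $t$ on each tube so that $\drm t\wedge\drm r\wedge\drm\vartheta>0$. Let $E\subset T^3$ be the complement of the four open tubes $\{r<\delta/2\}$. We first construct a 1-form $\lambda$ on $T^3$ with
\begin{equation}\label{eq:lambda}
\drm\lambda\wedge\drm\Theta>0\ \text{ on }E,\qquad\lambda=(1-r^2)\,\drm t\ \text{ on the tubes }\{r\leq\delta/2\}.
\end{equation}
This is the argument of Thurston and Winkelnkemper \cite{tw}. The map $\Theta\colon E\to S^1$ is a fibre bundle with compact fibres. As $E$ is connected, every component of a fibre $P$ has non-empty boundary. Orient $P$ using $\drm\Theta$. Near $\partial P$, the form $\lambda_0=(1-r^2)\,\drm t$ has $\drm\lambda_0>0$, and it is positive on $\partial P$. So we can extend $\drm\lambda_0$ from a thin collar to an area form on $P$ whose integral over each component equals the integral of $\lambda_0$ over the boundary of that component. By de Rham's theorem for compact supports, this area form has a primitive equal to $\lambda_0$ near $\partial P$. Extend the primitive to a 1-form on $T^3$ that equals $\lambda_0$ on the tubes $\{r\leq\delta/2\}$. The extension satisfies the inequality in \eqref{eq:lambda} along all fibres close to $P$. Patching finitely many such forms with a partition of unity in the variable $\Theta$ gives $\lambda$.

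Let $\rho\colon[0,\delta/2]\to[0,1]$ be non-decreasing, with $\rho(r)=r$ near $0$ and $\rho=1$ near $\delta/2$. Regard $\rho$ as a function on $T^3$, equal to $1$ on $E$. On $T^5=T^3\times T^2$, with coordinates $(u,v)$ on $T^2$, put
\begin{gather*}
e=\cos\Theta\,\drm u+\sin\Theta\,\drm v,\qquad e'=-\sin\Theta\,\drm u+\cos\Theta\,\drm v,\\
Z=\cos\Theta\,\partial_u+\sin\Theta\,\partial_v,\qquad\alpha=\lambda+\rho\,e.
\end{gather*}
Define $Y=Z$ over $E$, and
\[
Y=\rho'(r)\,\partial_t+2r\,Z
\]
over the tubes $\{r\leq\delta/2\}$. Near $L\times T^2$ we have
\[
\alpha=(1-|\eta|^2)\,\drm t+\Rea\eta\,\drm u+\Ima\eta\,\drm v,\qquad Y=\partial_t+2\Rea\eta\,\partial_u+2\Ima\eta\,\partial_v,
\]
so both are smooth there. The two expressions for $Y$ are nowhere zero, and they are positively proportional near $r=\delta/2$. Hence, for any translation-invariant metric on $T^5$, the field $X=Y/|Y|$ is smooth.

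We check \eqref{eq:reeb}. Over $E$ we have $\drm\alpha=\drm\lambda+\drm\Theta\wedge e'$, so
\[
\alpha(Y)=1,\qquad i_Y\drm\alpha=0,\qquad(\drm\alpha)^2=2\,\drm\lambda\wedge\drm\Theta\wedge e'\neq0.
\]
Over a tube and for $r>0$,
\[
\drm\alpha=\drm r\wedge(\rho'e-2r\,\drm t)+\rho\,\drm\vartheta\wedge e'.
\]
The four 1-forms in this expression are linearly independent and vanish on $Y$, and $\alpha(Y)=(1-r^2)\rho'+2r\rho>0$. At $r=0$ we have $Y=\partial_t$, $\alpha(Y)=1$ and $\drm\alpha=\drm(\Rea\eta)\wedge\drm u+\drm(\Ima\eta)\wedge\drm v$. So $X$ is conformally Reeb.

Finally, over $E$ the field $X$ is tangent to the fibres $\{a\}\times T^2$ and constant on each of them. Over a tube it is tangent to the 3-tori $\{\eta=\text{const}\}$ and constant on each of them, because $\partial_t$ is a constant field and $\Theta=\vartheta$ does not depend on $t$. Hence $\nabla_XX=0$. Every flat 5-torus is isometric to $T^5$ with a translation-invariant metric, so the proof is complete.
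\end{proof}

\section{Open flat 3-manifolds}\label{section:open}
Let $\Omega$ be the volume form of $M=\E^3/\Gamma$. In dimension three, \eqref{eq:reeb} is equivalent to
\begin{equation}\label{eq:three}
\alpha(X)>0,\qquad\drm\alpha=\mu\,i_X\Omega\quad\text{with $\mu$ nowhere zero}.
\end{equation}
For a fixed sign of $\mu$ these conditions are convex. So $\alpha$ may be averaged over any compact group of diffeomorphisms preserving $X$ and $\Omega$. In particular, as observed in \cite{becker} for closed manifolds, being conformally Reeb is unaffected by passing to a finite regular cover.

By the classification of open flat 3-manifolds \cite[Theorem 3.5.1]{wolf}, either $\Gamma$ is generated by a screw motion whose angle is an irrational multiple of $\pi$, or the subgroup $\Gamma_0$ of translations has finite index and rank at most two. In the second case we replace $\Gamma$ by $\Gamma_0$.

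For $X$ as in \eqref{eq:normal},
\[
i_X\Omega=\cos\theta\,\drm y\wedge\drm z+\sin\theta\,\drm z\wedge\drm x.
\]
The shears $(x,y,z)\mapsto(x+az,y+bz,z)$ preserve $X$, $\Omega$ and $\Lambda$. We use them to make a given non-horizontal translation vertical.

\begin{proof}[Proof of Theorem \ref{thm:open}\textup{(a)}]
Suppose that $\Gamma$ consists of translations. As $\Lambda=0$, the $z$-component embeds $\Gamma$ into $\R$. If $\Gamma$ had rank two, the image would be dense and $X$ would be constant. So after a shear, $\Gamma$ is generated by a vertical translation. If instead $\Gamma$ is generated by an irrational screw motion, its linear part preserves the horizontal plane, which is spanned by the values of $X$. So its axis is vertical, and we take it as the $z$-axis. In both cases the functions
\[
h=x\cos\theta+y\sin\theta,\qquad k=-x\sin\theta+y\cos\theta
\]
are $\Gamma$-invariant, because $X$ is. The form $\alpha=\drm h+k\,\drm z$ satisfies $\alpha(X)=1$ and $\drm\alpha=i_X\Omega$.
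\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}\textup{(b)}]
Either $\Gamma=\Lambda$, or after a shear $\Gamma=\Lambda\oplus\Z(0,0,c)$ with $c>0$. We call the latter the periodic case; there, functions of $z$ other than $\theta$ are required to be $c$-periodic. We claim that $X$ is conformally Reeb if and only if there are functions $f(z)$ and $\mu(z)$ such that
\begin{equation}\label{eq:f}
f'=\mu\sin\theta,\qquad\mu\neq0,\qquad f\cos\theta>0\ \text{ wherever }\sin\theta=0.
\end{equation}
If $\alpha$ satisfies \eqref{eq:three}, average it over the $x$-circle and put $f=\alpha(\partial_x)$. Then $\drm f=-i_{\partial_x}\drm\alpha=\mu\sin\theta\,\drm z$. So $f$ depends only on $z$, and restricting to $y=0$ gives \eqref{eq:f}. Conversely, given \eqref{eq:f}, a partition of unity provides a function $K(z)$ with $f\cos\theta+K\sin^2\theta>0$. With $b=K\sin\theta$, the form
\[
\alpha=f\,\drm x+b\,\drm y+y\,(b'+\mu\cos\theta)\,\drm z
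\]
satisfies \eqref{eq:three}. This proves the claim.

Assume \eqref{eq:f}. Every ascent contains one in whose interior $k\pi<\theta<(k+1)\pi$. There $\sin\theta$ has sign $(-1)^k$, while $f$ passes from sign $(-1)^k$ to sign $(-1)^{k+1}$. So $\mu<0$. Likewise a descent forces $\mu>0$, and the two cannot both occur. In the periodic case $\int_0^c\mu\sin\theta\,\drm z=0$. Since $X$ is not constant, $\sin\theta$ is not identically zero, so it takes both signs.

Conversely, assume the two conditions in (b). After reflecting in $y$, we may assume that there is no descent. Then the closed set $Z_k=\theta^{-1}(k\pi)$ lies to the left of $Z_{k+1}$. Whenever both are non-empty, let $G_k=(\max Z_k,\min Z_{k+1})$. These intervals form a locally finite family, and $k\pi<\theta<(k+1)\pi$ on $G_k$. Choose $\nu_k\geq0$ supported in $G_k$ with $\int\nu_k|\sin\theta|\,\drm z=2$, and let $\nu=\sum\nu_k$. Then $-\nu\sin\theta$ has a primitive $F$ with $F=(-1)^k$ on $Z_k$ for all $k$. If all $Z_k$ are empty, take $F=0$.

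In the periodic case $\theta(z+c)=\theta(z)+2\pi d$ for an integer $d$, and $d\geq0$ because there is no descent. If $d=0$, there is no ascent either, so $\nu=0$. If $d>0$, then $G_{k+2d}=G_k+c$, and we choose $\nu_{k+2d}(z+c)=\nu_k(z)$. In both cases $\nu$ and $F$ are periodic.

Finally, choose $\nu_*>0$ such that $-\nu_*\sin\theta$ has a primitive $F_*$ with $|F_*|<1$. In the non-periodic case any $\nu_*$ with $\int_\R\nu_*\,\drm z<1$ will do. In the periodic case $\sin\theta$ takes both signs, so there is a periodic $\nu_*>0$ with $\int_0^c\nu_*\sin\theta\,\drm z=0$, and we scale it down. Then $f=F+F_*$ and $\mu=-\nu-\nu_*$ satisfy \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}\textup{(c)}]
We follow the idea of Becker's proof for $T^3$ \cite[Section 4]{becker}, which compares $\theta$ with a monotone angle function. Here $\Gamma=\Lambda$ and $M=T^2\times\R$. After averaging over $T^2$ and dropping a closed term, it suffices to consider forms $\alpha=p_1(z)\,\drm x+p_2(z)\,\drm y$. The condition $\alpha(X)>0$ means that $p_1+ip_2=re^{i\varphi}$ with $r>0$ and $|\varphi-\theta|<\pi/2$. The equation $\drm\alpha=\mu\,i_X\Omega$ reads $(re^{i\varphi})'=-i\mu e^{i\theta}$, that is,
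\[
r\varphi'=-\mu\cos(\varphi-\theta),\qquad r'/r=\varphi'\tan(\varphi-\theta).
\]
For given $\varphi$, these equations can be solved for $r>0$ and $\mu$. So $X$ is conformally Reeb if and only if there is a function $\varphi\colon\R\to\R$ with $\varphi'\neq0$ and $|\varphi-\theta|<\pi/2$. It remains to show that such a function with $\varphi'>0$ exists if and only if \eqref{eq:supinf} holds. Put
\[
\ell(z)=\sup_{s\leq z}\theta(s)-\frac\pi2,\qquad u(z)=\inf_{s\geq z}\theta(s)+\frac\pi2.
\]

Suppose that $\varphi$ exists. For $s\leq z-1$ we have $\theta(s)-\pi/2<\varphi(z-1)<\varphi(z)$. On the compact interval $[z-1,z]$, the maximum of $\theta-\pi/2$ is also less than $\varphi(z)$. Hence $\ell<\varphi$, and similarly $\varphi<u$. This gives \eqref{eq:supinf}.

Conversely, \eqref{eq:supinf} implies that $\ell$ and $u$ are finite, continuous and non-decreasing, with $\ell<u$. Choose a strictly increasing continuous function $\chi\colon\R\to(0,1)$. Then $\varphi_0=(1-\chi)\ell+\chi u$ is strictly increasing, and
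\[
\theta-\frac\pi2\leq\ell<\varphi_0<u\leq\theta+\frac\pi2.
\]
Interpolate $\varphi_0$ linearly on a sufficiently fine, locally finite subdivision of $\R$, and round the corners. The result is the required function $\varphi$.
\end{proof}

\begin{rmk}
A parallel unit field $X$ on an open orientable complete flat 3-manifold is conformally Reeb, unless $\Gamma_0$ has rank two and $X$ is transverse to its span. Indeed, in the exceptional case a finite cover contains a closed torus transverse to $X$, which Stokes' theorem forbids. If $\Gamma$ is generated by an irrational screw motion, then $X$ points along its axis. In coordinates with $X=\partial_z$ and this axis as the $z$-axis, take $\alpha=\drm z+x\,\drm y-y\,\drm x$. In all other cases there are coordinates in which $X=\partial_x$ and $\Gamma_0$ is horizontal, and we take $\alpha=\drm x+z\,\drm y$ on $\E^3/\Gamma_0$.
\end{rmk}

\begin{thebibliography}{99}
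\bibitem{becker} T. Becker, \emph{Geodesic and conformally Reeb vector fields on flat 3-manifolds}, arXiv:2207.03274.
\bibitem{becker:thesis} T. Becker, \emph{On geodesible vector fields and related geometric structures}, Ph.D. thesis, Universit\"at zu K\"oln, 2023.
\bibitem{becker:tight} T. Becker, \emph{Geodesic vector fields, induced contact structures and tightness in dimension three}, arXiv:2403.12903.
\bibitem{blair} D. E. Blair, \emph{On the non-existence of flat contact metric structures}, T\^ohoku Math. J. \textbf{28} (1976), 373--379.
\bibitem{bourgeois} F. Bourgeois, \emph{Odd dimensional tori are contact manifolds}, Int. Math. Res. Not. 2002, no. 30, 1571--1574.
\bibitem{ds} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 471--514.
\bibitem{geiges} H. Geiges, \emph{What does a vector field know about volume?}, J. Fixed Point Theory Appl. \textbf{24} (2022).
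\bibitem{gironella} F. Gironella, \emph{On some examples and constructions of contact manifolds}, arXiv:1711.09800.
\bibitem{lutz} R. Lutz, \emph{Sur la g\'eom\'etrie des structures de contact invariantes}, Ann. Inst. Fourier \textbf{29} (1979), 283--306.
\bibitem{tw} W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975), 345--347.
\bibitem{wolf} J. A. Wolf, \emph{Spaces of constant curvature}, 5th ed., Publish or Perish, 1984.
\end{thebibliography}

\end{document}
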